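\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\amin}{\alpha_{\rm min}}
\newcommand{\amax}{\alpha_{\rm max}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Fix}{Fix}
\def\bP{\mathbb{P}}\def\bR{\mathbb{R}}\def\bS{\mathbb{S}}\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}

\begin{document}

\title[Entropy spectrum by counting words]{Entropy spectrum of nonhyperbolic step skew-products:\\ A proof by counting words}
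\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\'iaz, Gelfert, and Rams on the entropy spectrum of fiber Lyapunov exponents of transitive nonhyperbolic step skew-products with $C^1$ circle diffeomorphisms in the fibers. We identify the spectrum with the growth rate of the number of words along which the logarithm of the derivative is almost linear in time. One construction with Bernoulli measures then gives both concavity and the restricted variational principle, and time reversal gives continuity at zero. Azuma's inequality shows that there are exactly two ergodic measures of maximal entropy, with no assumption of proximality. An appendix shows that the exponents of these measures are interior points of the spectrum if the derivatives are H\"older continuous, and that this can fail for $C^1$ maps.
\end{abstract}

\keywords{entropy, Lyapunov exponents, measures of maximal entropy, restricted variational principles, skew-product}
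\subjclass[2020]{37D25, 37D35, 37D30, 37E10}

\maketitle
\tableofcontents

\section{Introduction}

The entropy spectrum of a dynamical system assigns to a number $\alpha$ the topological entropy of the set of points with Lyapunov exponent $\alpha$. D\'iaz, Gelfert, and Rams~\cite{DGR19} determined it for a class of transitive skew-products in which contraction and expansion along the fibers coexist, so that zero is an interior point of the spectrum. We prove their theorem directly from the axioms that define this class, using only textbook results from ergodic theory and probability.

\subsection{Step skew-products with circle fibers}

Let $N\ge2$, let $\sigma$ be the shift on $\Sigma_N\eqdef\{0,\ldots,N-1\}^\bZ$, and let $f_0,\ldots,f_{N-1}$ be $C^1$ diffeomorphisms of $\bS^1=\bR/\bZ$. They define the map
\begin{equation}\label{eq:sp}
	F\colon\Sigma_N\times\bS^1\to\Sigma_N\times\bS^1,\qquad
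	F(\xi,x)\eqdef(\sigma(\xi),f_{\xi_0}(x)),
\end{equation}
and the continuous potential $\varphi(\xi,x)\eqdef\log|f_{\xi_0}'(x)|$. The \emph{level set} $\cL(\alpha)$ consists of the points at which both the forward and the backward Birkhoff averages of $\varphi$ converge to $\alpha$. The \emph{exponent} of an invariant probability measure $\mu$ is $\chi(\mu)\eqdef\int\varphi\,d\mu$. We write $h(\mu)$ for metric entropy and $\htop$ for Bowen's entropy of arbitrary sets.

We assume that $F$ is transitive and satisfies Axioms CEC$\pm$ and Acc$\pm$, which are recalled in Section~\ref{sec:setting}. Roughly speaking, they ask that small intervals can be expanded to a definite size in logarithmic time, both forward and backward.

\begin{mtheo}\label{thm:A}
For such a map $F$, the set of those $\alpha$ with $\cL(\alpha)\ne\varnothing$ is an interval $[\amin,\amax]$ with $\amin<0<\amax$. On it, the function $\alpha\mapsto\htop(\cL(\alpha))$ is continuous, concave on either side of $0$, and positive at interior points. For $\alpha\ne0$ in this interval,
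\[
	\htop(\cL(\alpha))=\sup\{h(\mu)\colon\mu\text{ ergodic},\ \chi(\mu)=\alpha\}.
\]
There are exactly two ergodic measures of maximal entropy $\log N$. Their exponents $\alpha_-<0<\alpha_+$ are the only values of $\alpha$ with $\htop(\cL(\alpha))=\log N$.
\end{mtheo}

This theorem is due to~\cite{DGR19}, where the last two assertions are obtained under the additional hypothesis of proximality.

\subsection{Multifractal context}

For maps with specification, the entropy of a level set of Birkhoff averages is given by a restricted variational principle, see for instance~\cite{TV03}. The maps considered here lack specification. The proof in~\cite{DGR19} treats the two signs of the exponent separately. It exhausts each side by basic sets, applies the thermodynamic formalism to each of them, and passes to the limit in the Legendre--Fenchel transforms. The basic sets come from the skeletons and multi-variable-time horseshoes of~\cite{DGR17}. A further theorem of~\cite{DGR17}, which transfers entropy from one sign to the other, is used to match the two sides at zero, and the lower bound for $\htop(\cL(0))$ rests on a construction of bridging measures. The statements about maximal entropy invoke theorems of Crauel~\cite{Cra90}, of Rodriguez Hertz, Rodriguez Hertz, Tahzibi, and Ures~\cite{RRTU12}, and of Malicet~\cite{Mal17}.

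D\'iaz, Gelfert, and Zhang~\cite{DGZ24} extended the description of the spectrum to a class of partially hyperbolic diffeomorphisms. They streamlined the construction inside $\cL(0)$, while keeping skeletons, exhausting families, and restricted pressures. The variational principle at $\alpha=0$, which is not part of Theorem~\ref{thm:A} and is not considered here, was proved in~\cite{DGR22}.

\subsection{Tools}

Let $S(\alpha)$ be the growth rate of the number of words of length $n$ along which, at some point, the logarithm of the derivative stays within $o(n)$ of the line of slope $\alpha$. It is immediate that $S$ bounds the spectrum from above, is upper semicontinuous, and is reflected by time reversal. For $\alpha\le0$, adding $o(n)$ symbols turns each of these words into a contraction of one fixed interval, so that they can be concatenated freely. Bernoulli measures on such words show that
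\begin{equation}\label{eq:key}
	\sup\big\{h(\mu)\colon\mu\text{ ergodic},\ \chi(\mu)=(1-t)\alpha_0+t\alpha_1\big\}
	\ge(1-t)S(\alpha_0)+tS(\alpha_1)
\end{equation}
for $\alpha_0<\alpha_1\le0$ and $0<t<1$. This inequality yields concavity and the variational principle at once. The two halves of the spectrum need no matching, because both end at the number $S(0)$.

For the measures of maximal entropy, we compare the same kind of word count with Azuma's inequality. The comparison shows that, under an ergodic measure with nonpositive exponent and large entropy, the next symbol is almost uniformly distributed given the past and the position in the fiber. This replaces the invariance principle~\cite{Led86,Cra90,AV10} and synchronization.

Several of the ingredients are borrowed. Describing a spectrum by counting words is classical, see~\cite{FFW01,TV03} and, for matrix products,~\cite{Fen09}. The distortion estimate and the closing of orbit pieces by short words are versions of arguments in~\cite{DGR17}, and contracting systems of words on an interval are central to~\cite{DGR22}. Lemma~\ref{lem:steer} follows an idea of Bochi, Bonatti, and D\'iaz~\cite{BBD14}. Proposition~\ref{pro:zero} is a Moran construction, as in~\cite{TV03,DGZ24}. Lemma~\ref{lem:stat} is known, and we prove it by the method of~\cite{DKN07,GS17}. The idea of obtaining the invariance principle and the rigidity of high entropy measures from an entropy criterion is due to Tahzibi and Yang~\cite{TY19}; see~\cite{GTY25} for $C^1$ diffeomorphisms and~\cite{Kad15} for an inequality like~\eqref{eq:pinsker} on subshifts. That the two measures are unique without proximality could also be deduced from the general results of~\cite{Mal17}.

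\subsection{Structure of the paper}

Section~\ref{sec:results} contains the full statements and Section~\ref{sec:setting} the axioms. The function $S$ is introduced in Section~\ref{sec:words}. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Appendix~\ref{app}, on which nothing else depends, discusses whether $\alpha_\pm$ can be endpoints of the spectrum.

\section{Precise statements of the results}\label{sec:results}

Let $\cM$ be the space of $F$-invariant probability measures with the weak$\ast$ topology and $\cM_{\rm erg}$ the set of ergodic ones. Let $\amin$ and $\amax$ be the minimum and the maximum of $\chi$ on $\cM$. Define
\[
	V(\alpha)\eqdef\sup\{h(\mu)\colon\mu\in\cM_{\rm erg},\ \chi(\mu)=\alpha\}.
\]
The restricted pressure and its Legendre--Fenchel transform are
\[
	\cP_{<0}(q)\eqdef\sup_{\mu\in\cM_{\rm erg},\,\chi(\mu)<0}\big(h(\mu)+q\chi(\mu)\big),\qquad
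	\cE_{<0}(\alpha)\eqdef\inf_{q\in\bR}\big(\cP_{<0}(q)-q\alpha\big),
\]
with the sign convention of~\cite[Section 5]{DGR19}. The functions $\cP_{>0}$ and $\cE_{>0}$ are defined in the same way from the measures with $\chi(\mu)>0$.

\begin{mtheorem}\label{thm:1}
Let $F$ as in~\eqref{eq:sp} be transitive and satisfy Axioms CEC$\pm$ and Acc$\pm$. Then $\amin<0<\amax$, and $\cL(\alpha)\ne\varnothing$ exactly when $\alpha\in[\amin,\amax]$. Moreover,
\begin{itemize}
\item[a)] $\htop(\cL(\alpha))=V(\alpha)=\cE_{<0}(\alpha)$ for $\alpha\in[\amin,0)$;
\item[b)] $\htop(\cL(\alpha))=V(\alpha)=\cE_{>0}(\alpha)$ for $\alpha\in(0,\amax]$;
\item[c)] $\alpha\mapsto\htop(\cL(\alpha))$ is continuous on $[\amin,\amax]$ and concave on each of the intervals $[\amin,0]$ and $[0,\amax]$;
\item[d)] $\htop(\cL(\alpha))>0$ for $\alpha\in(\amin,\amax)$, and in particular for $\alpha=0$.
\end{itemize}
\end{mtheorem}

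\begin{mtheorem}\label{thm:2}
Under the same hypotheses, $F$ has exactly two ergodic measures $\mu_-,\mu_+$ of maximal entropy $\log N$, and
\[
	\alpha_-\eqdef\chi(\mu_-)<0<\alpha_+\eqdef\chi(\mu_+).
\]
We have $\htop(\cL(\alpha_\pm))=\log N$, and $\htop(\cL(\alpha))<\log N$ for every other $\alpha$. A sequence of ergodic measures whose entropies tend to $\log N$ can accumulate only at $\mu_-$ and $\mu_+$.
\end{mtheorem}

Together these imply Theorem~\ref{thm:A}, and they contain~\cite[Theorems 1 and 2 and Corollary 3]{DGR19}.

\begin{remark}
The map $F$ is called \emph{proximal} if any two points of the circle are asymptotic along some forward itinerary and along some backward itinerary. For proximal maps, the introductory statement~\cite[Theorem A]{DGR19} also lists the inequalities
\begin{equation}\label{eq:strict}
	\amin<\alpha_-\quad\text{and}\quad\alpha_+<\amax.
\end{equation}
They are absent from the detailed theorems from which that statement is derived, and we found no argument for them there. We have left them out of Theorem~\ref{thm:A} because, by the following result, they require more than $C^1$ regularity.
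\end{remark}

\begin{mtheorem}\label{thm:3}
{\rm a)} Under the hypotheses of Theorem~\ref{thm:1}, if the derivatives $f_i'$ are H\"older continuous, then~\eqref{eq:strict} holds.

{\rm b)} For every large $N$ there is a proximal map $F$ satisfying the hypotheses of Theorem~\ref{thm:1} for which $\alpha_-=\amin$.
\end{mtheorem}

\section{Setting}\label{sec:setting}

For a word $w=w_0\ldots w_{n-1}$ in the symbols $0,\ldots,N-1$, let $|w|\eqdef n$ and
\[
	f_w\eqdef f_{w_{n-1}}\circ\cdots\circ f_{w_0},\qquad\varphi_w\eqdef\log|f_w'|,
\]
so that $\varphi_{uv}=\varphi_u+\varphi_v\circ f_u$. We write $w|k\eqdef w_0\ldots w_{k-1}$, and likewise $\xi|k$ for $\xi\in\Sigma_N$. The \emph{future} of $\xi$ is $(\xi_k)_{k\ge0}$ and its \emph{past} is $(\xi_k)_{k<0}$. Fix $D\ge1$ with $|\varphi|\le D$. Intervals are nondegenerate, and $|I|$ is the length of $I$.

Let $\check F$ be the skew-product generated by $f_0^{-1},\ldots,f_{N-1}^{-1}$. The axioms ask for closed intervals $J^+,J^-\subset\bS^1$ with the following properties.

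\smallskip\noindent
\textbf{CEC$+(J^+)$.} There are $K_1,\ldots,K_5>0$ such that each interval $I$ with $I\cap J^+\ne\varnothing$ and $|I|<K_1$ admits a word $w$, $1\le|w|\le K_2\lvert\log|I|\rvert+K_3$, for which $f_w(I)$ contains the $K_4$-neighborhood of $J^+$ and $\varphi_w\ge K_5|w|$ on $I$.

\smallskip\noindent
\textbf{Acc$+(J^+)$.} The sets $f_w(\interior J^+)$, $|w|\ge1$, cover $\bS^1$.

\smallskip\noindent
\textbf{CEC$-(J^-)$ and Acc$-(J^-)$.} The map $\check F$ satisfies CEC$+(J^-)$ and Acc$+(J^-)$.

\smallskip
From now on $F$ is transitive and satisfies these axioms. The involution $(\xi,x)\mapsto((\xi_{-1-k})_k,x)$ conjugates $F^{-1}$ to $\check F$. Hence $\check F$ satisfies the same hypotheses, and its ergodic measures correspond to those of $F$, with equal entropy and opposite exponent. We refer to this as \emph{time reversal}.

Put $J\eqdef J^-$.

\begin{lemma}[Connections]\label{lem:connect}\leavevmode
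\begin{itemize}
\item[a)] For each $x\in\bS^1$, the sets $\{f_w(x)\}_w$ and $\{f_w^{-1}(x)\}_w$ are dense.
\item[b)] There is a word $c$ with $f_c(J)\subset J$ and $\varphi_c\le-1$ on $J$.
\item[c)] There is $K\ge2$ such that each interval $I$ with $|I|\le1/K$ admits words $u,v$ with
\[
	f_u(J)\subset I,\quad|u|\le K\lvert\log|I|\rvert,\qquad f_v(I)\subset J,\quad|v|\le K.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By CEC$-$, each short interval $I'\subset J$ admits a nonempty word $u'$ with
\begin{equation}\label{eq:cec}
	f_{u'}(J)\subset I',\qquad|u'|\le K_2\lvert\log|I'|\rvert+K_3,\qquad\varphi_{u'}\le-K_5|u'|\ \text{ on }J.
\end{equation}
A power of such a word gives b).

Let $I$ be an open interval. By transitivity, some word maps a short interval $I'\subset J$ into $I$. By Acc$-$ any point can be mapped into $J$, then by~\eqref{eq:cec} into $I'$, and then into $I$. This and time reversal give a).

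By a), the circle is covered by finitely many sets $f_w(\interior J)$, and also by finitely many sets $f_v^{-1}(\interior J)$. A sufficiently short interval $I$ lies in one member of each cover. This provides $v$. The length of $I'\eqdef f_w^{-1}(I)\subset J$ is comparable to $|I|$, so~\eqref{eq:cec} provides $u\eqdef u'w$.
\end{proof}

\begin{lemma}[Distortion]\label{lem:dist}
Given $\varepsilon>0$, the following holds for all large $n$. Let $|w|=n$ and suppose that $\varphi_{w|k}(x)\le\varepsilon n$ for all $k\le n$. Let $I$ be the interval of length $e^{-3\varepsilon n}$ centered at $x$. Then, for all $k\le n$ and $y\in I$,
\[
	|f_{w|k}(I)|\le e^{-\varepsilon n}\quad\text{and}\quad|\varphi_{w|k}(y)-\varphi_{w|k}(x)|\le\varepsilon k.
\]
\end{lemma}

\begin{proof}
Take $n$ so large that each $\log|f_i'|$ varies by at most $\varepsilon$ on intervals of length $e^{-\varepsilon n}$. If the first inequality holds for all indices less than $k$, then the second holds for $k$. It follows that $|f_{w|k}(I)|\le e^{2\varepsilon n}|I|=e^{-\varepsilon n}$, and we conclude by induction.
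\end{proof}

\section{Entropy and counting of words}\label{sec:words}

\subsection{Entropy}

Recall that $\htop(Y)$ is the limit as $r\to0$ of the critical exponent $s$ of the sums $\sum_je^{-sn_j}$, taken over countable covers of $Y$ by Bowen balls of radius $r$ and large orders $n_j$ (see~\cite{Bow73} and~\cite[Section 11]{Pes97}). It is monotone, and the entropy of a countable union is the supremum of the entropies. By~\cite[Theorem 1]{Bow73},
\begin{equation}\label{eq:bowen}
	h(\mu)\le\htop(Y)\quad\text{whenever }\mu\in\cM\text{ and }\mu(Y)=1.
\end{equation}
We use the conventions $\htop(\varnothing)=\sup\varnothing=\log0=-\infty$. We also use freely that the entropy and the exponent of a measure are the averages of those of its ergodic components~\cite{Wal82}. The next lemma is standard.

\begin{lemma}\label{lem:entropy}
Let $Y\subset\Sigma_N\times\bS^1$.
\begin{itemize}
\item[a)] Let $W_n$ be sets of words of length $n$ such that each $(\xi,x)\in Y$ satisfies $\xi|n\in W_n$ for all large $n$. Then $\htop(Y)\le\limsup_n\frac1n\log\card W_n$.
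\item[b)] Suppose that the futures of the points of $Y$ carry a probability measure giving mass at most $Ce^{-sn}$ to each cylinder of length $n$, for all $n$. Then $\htop(Y)\ge s$.
\item[c)] Each $\mu\in\cM$ has the same entropy as its projection to $\Sigma_N$. In particular, $h\le\log N$ and $h$ is upper semicontinuous on $\cM$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Writing $Y$ as a countable union, we may assume that ``large $n$'' is uniform on $Y$. Fix an integer $p\ge2$. For $w\in W_n$, cut the circle at the points $f_{w|k}^{-1}(j/p)$, where $0\le k<n$ and $0\le j<p$. This gives at most $pn$ arcs, whose images under each $f_{w|k}$, $k<n$, have length at most $1/p$. Prescribing also $p$ symbols on each side of $w$, we cover $Y$ by $pnN^{2p}\card W_n$ Bowen balls of order $n$. Their radius depends only on $p$ and tends to $0$ as $p\to\infty$.

b) A Bowen ball of order $n$ and small radius determines $\xi|n$. Hence every cover of $Y$ by such balls satisfies $\sum_jCe^{-sn_j}\ge1$.

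c) By ergodic decomposition we may assume that $\mu$ is ergodic. Let $h'\le h(\mu)$ be the entropy of its projection, and let $W_n$ consist of the words whose cylinders have measure at least $e^{-n(h'+\varepsilon)}$. By the Shannon--McMillan--Breiman theorem, a) applies to a set of full measure, and~\eqref{eq:bowen} gives $h(\mu)\le h'+\varepsilon$. Finally, entropy is upper semicontinuous for the shift.
\end{proof}

\subsection{The counting function}

Let $W_n(\alpha,\varepsilon)$ be the set of words $w$ of length $n$ for which there is $x\in\bS^1$ with
\begin{equation}\label{eq:straight}
	|\varphi_{w|k}(x)-k\alpha|\le\varepsilon n\quad\text{for all }k=0,\ldots,n.
\end{equation}
Define
\[
	S(\alpha)\eqdef\inf_{\varepsilon>0}\,\limsup_{n\to\infty}\frac1n\log\card W_n(\alpha,\varepsilon)\ \in\ \{-\infty\}\cup[0,\log N].
\]

\begin{lemma}\label{lem:S}
The function $S$ is upper semicontinuous, the corresponding function for $\check F$ is $\alpha\mapsto S(-\alpha)$, and
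\begin{equation}\label{eq:chain}
	V(\alpha)\le\htop(\cL(\alpha))\le S(\alpha)\quad\text{for every }\alpha\in\bR.
\end{equation}
\end{lemma}

\begin{proof}
If $|\beta-\alpha|\le\varepsilon$, then $W_n(\beta,\varepsilon)\subset W_n(\alpha,2\varepsilon)$. This gives semicontinuity.

Let $w$ and $x$ satisfy~\eqref{eq:straight}. Starting at $f_w(x)$, apply the inverse maps along the reversed word. After $k$ steps, the logarithm of the derivative is $\varphi_{w|(n-k)}(x)-\varphi_w(x)$, which is within $2\varepsilon n$ of $-k\alpha$. As the roles of $F$ and $\check F$ can be exchanged, the second assertion follows.

The first inequality in~\eqref{eq:chain} follows from Birkhoff's theorem and~\eqref{eq:bowen}. If $(\xi,x)\in\cL(\alpha)$, then $\max_{k\le n}|\varphi_{\xi|k}(x)-k\alpha|=o(n)$. Thus $\xi|n\in W_n(\alpha,\varepsilon)$ for all large $n$, and Lemma~\ref{lem:entropy}~a) gives the second inequality.
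\end{proof}

\begin{lemma}\label{lem:steer}
For every $x\in\bS^1$ there is $\xi$ such that $(\varphi_{\xi|n}(x))_{n\ge0}$ is bounded. Moreover, $S(0)>0$.
\end{lemma}

\begin{proof}
Every point $y$ admits a word with $\varphi_w(y)<-D$: map $y$ into $J$ and repeat $c$. It also admits a word with $\varphi_w(y)>D$: map $y$ into $J^+$ and apply CEC$+$ to a very short interval around its image, noting that a word which stretches this interval over $J^+$ must be very long. By compactness, all these words can be chosen of length less than some $m$. Fix such a choice for each $y$.

Starting at $x$, build $\xi$ in rounds. In each round write an arbitrary symbol. Then write the contracting word of the current point if the current value of $\varphi_{\xi|n}(x)$ is positive, and its expanding word otherwise. By induction, $|\varphi_{\xi|n}(x)|\le mD$ at the end of each round, and hence $|\varphi_{\xi|n}(x)|\le2mD$ for all $n$. Different choices of the first $\lfloor n/m\rfloor$ arbitrary symbols give different words $\xi|n$. Therefore $S(0)\ge\frac1m\log N$.
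\end{proof}

\section{Entropy of the level sets: Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

\subsection{Contracting alphabets}

Let $\alpha\le0$ with $S(\alpha)\ge0$, and let $\delta>0$. An \emph{$(\alpha,\delta)$-alphabet} of length $m\ge1$ is a set $A$ of at least $e^{m(S(\alpha)-\delta)}$ words of length $m$ such that every $a\in A$ satisfies
\[
	f_a(J)\subset J,\qquad\varphi_a<0\ \text{ on }J,\qquad|\varphi_a-m\alpha|\le\delta m\ \text{ on }J.
\]
The concatenations of $k$ elements of $A$ form an $(\alpha,\delta)$-alphabet of length $km$.

\begin{proposition}\label{pro:alphabet}
For all such $\alpha$ and $\delta$ there is an $(\alpha,\delta)$-alphabet.
\end{proposition}

\begin{proof}
Take a small $\varepsilon>0$ and then a large $n$ with $\card W_n(\alpha,\varepsilon)\ge e^{n(S(\alpha)-\varepsilon)}$. Let $w$ and $x$ satisfy~\eqref{eq:straight}. Since $\alpha\le0$, Lemma~\ref{lem:dist} applies. It gives an interval $I$ of length $e^{-3\varepsilon n}$ such that $|f_w(I)|\le e^{-\varepsilon n}$ and $|\varphi_w-n\alpha|\le2\varepsilon n$ on $I$. By Lemma~\ref{lem:connect}~c), there are words $u,v$ with
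\[
	f_u(J)\subset I,\quad|u|\le3K\varepsilon n,\qquad f_v(f_w(I))\subset J,\quad|v|\le K.
\]
Then $f_{uwv}(J)\subset J$ and $|\varphi_{uwv}-n\alpha|\le6DK\varepsilon n$ on $J$. Put
\[
	a\eqdef uwvc^k,\quad\text{where}\quad k\eqdef\lceil7DK\varepsilon n\rceil.
\]
We have $f_a(J)\subset J$ and $\varphi_a<0$ on $J$. Moreover, $|a|=n+O(\varepsilon n)$ and $\varphi_a=n\alpha+O(\varepsilon n)$ on $J$, with constants depending only on $F$.

The pair $(|u|,|v|)$ takes at most $n^2$ values. Keep only those $w$ for which it takes its most frequent value. The corresponding words $a$ have a common length, and they are distinct because $w$ occupies the same positions in each of them. There are at least $n^{-2}e^{n(S(\alpha)-\varepsilon)}$ of them. For $\varepsilon$ small and $n$ large they form an $(\alpha,\delta)$-alphabet.
\end{proof}

\subsection{Negative exponents: Lower bounds}

\begin{proposition}\label{pro:key}
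Let $\alpha_0<\alpha_1\le0$ satisfy $S(\alpha_0),S(\alpha_1)\ge0$. Then~\eqref{eq:key} holds for every $t\in(0,1)$.
\end{proposition}

\begin{proof}
Write $\alpha_s\eqdef(1-s)\alpha_0+s\alpha_1$, and let $0<\delta<\min\{t,1-t\}(\alpha_1-\alpha_0)$. For $j=0,1$ choose an $(\alpha_j,\delta)$-alphabet $A_j$. Passing to concatenations, we may assume that both have the same length $m$. They are disjoint because $2\delta<\alpha_1-\alpha_0$.

For $(a_k)_k\in(A_0\cup A_1)^\bZ$, let $\xi$ be the concatenation of the words $a_k$, with $a_0$ starting at position $0$. The maps $f_a$ contract $J$ uniformly, so $\bigcap_{k\ge1}f_{a_{-k}\ldots a_{-1}}(J)$ consists of one point $x$. The map $\Pi\colon(a_k)_k\mapsto(\xi,x)$ is continuous and injective, and it conjugates the shift to the restriction of $F^m$ to its image.

For $s\in[0,1]$, let $p_s$ be the probability vector that spreads mass $1-s$ evenly over $A_0$ and mass $s$ evenly over $A_1$. The measure
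\[
	\mu_s\eqdef\frac1m\sum_{j=0}^{m-1}F^j_\ast\Pi_\ast(p_s^\bZ)
\]
is $F$-invariant and ergodic. Its entropy is $1/m$ times that of $p_s$, so
\[
	h(\mu_s)\ge\frac{1-s}m\log\card A_0+\frac sm\log\card A_1\ge(1-s)S(\alpha_0)+sS(\alpha_1)-\delta.
\]
Its exponent $\chi(\mu_s)=\frac1m\int\varphi_{a_0}(x)\,dp_s^\bZ$ depends continuously on $s$ and is within $\delta$ of $\alpha_s$. In particular $\chi(\mu_0)<\alpha_t<\chi(\mu_1)$. Hence $\chi(\mu_s)=\alpha_t$ for some $s$, and this $s$ satisfies $|s-t|\le\delta/(\alpha_1-\alpha_0)$. Now let $\delta\to0$.
\end{proof}

\subsection{Zero exponent: Lower bound}

\begin{proposition}\label{pro:zero}
We have $\htop(\cL(0))\ge S(0)$.
\end{proposition}

\begin{proof}
For $j\ge1$ choose a $(0,1/j)$-alphabet $A_j$, of length $m_j$. Form a sequence $B_1,B_2,\ldots$ by listing $A_1,A_2,\ldots$ in order, with $A_j$ repeated $jm_{j+1}$ times. Let $\ell_i$ be the length of $B_i$ and $n_i\eqdef\ell_1+\cdots+\ell_i$. The repetitions ensure that $\ell_{i+1}/n_i\to0$.

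Fix $x\in J$. By Lemma~\ref{lem:steer} for $\check F$, there is a past along which $x$ has backward exponent zero. Let $Y$ be the set of points $(\xi,x)$ with this past and with future $b_1b_2\ldots$, where $b_i\in B_i$. The fiber orbit is in $J$ at each time $n_i$, so the block $b_i$ contributes $o(\ell_i)$ to the Birkhoff sum of $\varphi$. If $n_i\le n<n_{i+1}$, the incomplete last block of $\xi|n$ contributes at most $D\ell_{i+1}=o(n)$ in absolute value. Hence $Y\subset\cL(0)$.

Choose the blocks $b_i\in B_i$ independently and uniformly. If $n_i\le n<n_{i+1}$, then each cylinder of length $n$ has probability at most
\[
	\prod_{k=1}^i(\card B_k)^{-1}\le e^{-nS(0)+o(n)}.
\]
Thus Lemma~\ref{lem:entropy}~b) applies to every $s<S(0)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:1}}

The fixed point of $f_c$ in $J$ gives a periodic orbit with negative exponent. So $\amin<0$, and $\amax>0$ by time reversal. The empirical measures of a point of $\cL(\alpha)$ accumulate on invariant measures with exponent $\alpha$. Hence $\cL(\alpha)=\varnothing$ for $\alpha\notin[\amin,\amax]$.

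If $\chi(\mu)=\amin$, then almost all ergodic components of $\mu$ have exponent $\amin$. Thus $S(\amin)\ge V(\amin)\ge0$, while $S(0)>0$ by Lemma~\ref{lem:steer}. Since $V\le S$, Proposition~\ref{pro:key} shows first that $S>0$ on $(\amin,0]$ and then that $S$ is concave on $[\amin,0]$. Being concave and upper semicontinuous, $S$ is continuous on this closed interval.

Let $\alpha\in(\amin,0)$. Taking $t=1/2$ and letting $\alpha_0,\alpha_1$ tend symmetrically to $\alpha$ in~\eqref{eq:key}, we obtain $V(\alpha)=S(\alpha)$. It follows that there are ergodic measures $\mu_k$ with $\chi(\mu_k)\to\amin$ and $h(\mu_k)\to S(\amin)$. An accumulation point $\mu$ has exponent $\amin$, and $h(\mu)\ge S(\amin)$ by Lemma~\ref{lem:entropy}~c). Its ergodic decomposition gives $V(\amin)=S(\amin)$.

By time reversal and Lemma~\ref{lem:S}, the function $S$ is also continuous and concave on $[0,\amax]$, positive on $[0,\amax)$, and equal to $V$ on $(0,\amax]$. Now~\eqref{eq:chain} and Proposition~\ref{pro:zero} give
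\[
	\htop(\cL(\alpha))=S(\alpha)\ge0\quad\text{for every }\alpha\in[\amin,\amax].
\]
In particular, these level sets are nonempty.

It only remains to identify the transforms. Since $V=S$ on $[\amin,0)$,
\[
	\cP_{<0}(q)=\sup_{\beta\in[\amin,0)}\big(V(\beta)+q\beta\big)=\max_{\beta\in[\amin,0]}\big(S(\beta)+q\beta\big).
\]
Thus $\alpha\mapsto\cP_{<0}(q)-q\alpha$ is the least affine function of slope $-q$ that majorizes $S$ on $[\amin,0]$. A continuous concave function on a compact interval is the infimum of its affine majorants, so $\cE_{<0}=S$ on $[\amin,0]$. Likewise $\cE_{>0}=S$ on $[0,\amax]$.\qed

\section{Measures of maximal entropy: Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

\subsection{The stationary measure}

A probability measure $\nu$ on $\bS^1$ is \emph{stationary} if $\nu=\frac1N\sum_i(f_i)_\ast\nu$.

\begin{lemma}\label{lem:stat}
There is exactly one stationary measure $\nu$. It has full support and no atoms.
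\end{lemma}

\begin{proof}
Existence follows by averaging. The support of a stationary measure is mapped into itself by every $f_i$. If there were atoms, those of largest mass would form a finite set mapped into itself by every $f_i^{-1}$. By Lemma~\ref{lem:connect}~a), the support is full and there are no atoms.

The same holds for a stationary measure $\check\nu$ of the inverse maps. Let $\rho(x,y)$ be the smaller of the $\check\nu$-masses of the two arcs between $x$ and $y$. This metric induces the usual topology. Every arc $I$ satisfies $\frac1N\sum_i\check\nu(f_i(I))=\check\nu(I)$, so $\frac1N\sum_i\rho(f_i(x),f_i(y))\le\rho(x,y)$. Hence the operator $Pg\eqdef\frac1N\sum_ig\circ f_i$ does not increase $\rho$-Lipschitz constants.

If $g$ is $\rho$-Lipschitz, then by the Arzel\`a--Ascoli theorem a subsequence of $\frac1n\sum_{k<n}P^kg$ converges uniformly to a function $\bar g=P\bar g$. The set where $\bar g$ is maximal is closed and mapped into itself by every $f_i$, so $\bar g$ is constant. This constant equals $\int g\,d\nu$ for every stationary $\nu$. As Lipschitz functions are dense, $\nu$ is unique.
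\end{proof}

By a \emph{test function} we mean a function of the form
\[
	\psi(\xi,x)=\Big(\mathbf 1_{\{\xi_0=i\}}-\frac1N\Big)\,\mathbf 1_{\{\xi_{-|u|}\ldots\xi_{-1}=u\}}\,g(x),
\]
where $i$ is a symbol, $u$ is a possibly empty word, and $g\colon\bS^1\to[-1,1]$ is continuous. Call $\mu\in\cM$ \emph{fair} if $\int\psi\,d\mu=0$ for all test functions. Equivalently, $\xi_0$ is uniformly distributed given $x$ and the past.

Let $\bP$ be the product of the uniform Bernoulli measure and Lebesgue measure, and let $\cF_k$ be the $\sigma$-algebra generated by $x$ and $(\xi_j)_{j<k}$. For $k\ge0$, the function $\psi\circ F^k$ is $\cF_{k+1}$-measurable, is bounded by $1$, and has zero $\bP$-expectation given $\cF_k$. Azuma's inequality~\cite{Azu67} for such martingale differences reads
\begin{equation}\label{eq:azuma}
	\bP\Big(\sum_{k<n}\psi\circ F^k\ge\tau n\Big)\le e^{-\tau^2n/2}\quad\text{for all }\tau>0.
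\end{equation}

\begin{lemma}\label{lem:fair}
There is exactly one fair measure $\mu_-$. Under $\mu_-$, the variables $x,\xi_0,\xi_1,\ldots$ are independent, $x$ has law $\nu$, and each $\xi_k$ is uniform. In particular, $h(\mu_-)=\log N$.
\end{lemma}

\begin{proof}
Every accumulation point of $\frac1n\sum_{k<n}F^k_\ast\bP$ is fair. Conversely, let $\mu$ be fair. By invariance, $\xi_k$ is uniform given $F^{-k}\cF_0=\cF_k$, which gives the independence. Invariance then forces the law of $x$ to be stationary, hence equal to $\nu$. This determines $\mu$ on the $\sigma$-algebra generated by $x$ and the future, and so on its images under $F^k$. These increase with $k$ and generate the Borel sets.
\end{proof}

\subsection{Measures with large entropy}

\begin{proposition}\label{pro:pinsker}
If $\mu\in\cM_{\rm erg}$ and $\chi(\mu)\le0$, then every test function $\psi$ satisfies
\begin{equation}\label{eq:pinsker}
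	\frac12\Big(\int\psi\,d\mu\Big)^2\le\log N-h(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Since $-\psi$ is also a test function, we may assume that $\tau\eqdef\int\psi\,d\mu>0$. Let $0<\varepsilon<\tau/2$. Let $W_n$ be the set of words $\xi|n$ arising from points $(\xi,x)$ with
\[
	\max_{k\le n}\varphi_{\xi|k}(x)\le\varepsilon n\quad\text{and}\quad\sum_{k<n}\psi(F^k(\xi,x))\ge(\tau-\varepsilon)n.
\]
By Birkhoff's theorem, $\mu$-almost every point satisfies these conditions for all large $n$. By Lemma~\ref{lem:entropy}~a) and~\eqref{eq:bowen}, we have $h(\mu)\le\limsup_n\frac1n\log\card W_n$.

Let $n$ be large. For each $w\in W_n$ choose such a point $(\xi,x)$, and let $I$ be the interval of Lemma~\ref{lem:dist}. If $\eta|n=w$ and $y\in I$, then the fiber orbits of $(\eta,y)$ and $(\xi,x)$ stay $e^{-\varepsilon n}$-close up to time $n$. The symbolic factors of $\psi\circ F^k$ agree at these two points for $|u|\le k<n$, and $g$ is uniformly continuous. Hence the Birkhoff sum of $\psi$ at $(\eta,y)$ is at least $(\tau-2\varepsilon)n$. These points $(\eta,y)$ form a set of $\bP$-measure $N^{-n}e^{-3\varepsilon n}$, and different words give disjoint sets. By~\eqref{eq:azuma},
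\[
	\card W_n\cdot N^{-n}e^{-3\varepsilon n}\le e^{-(\tau-2\varepsilon)^2n/2}.
\]
Therefore $h(\mu)\le\log N+3\varepsilon-(\tau-2\varepsilon)^2/2$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:2}}

Let $\mu_+\in\cM$ be the time reversal of the fair measure of $\check F$. Consider ergodic measures $\mu_k$ with $h(\mu_k)\to\log N$. If their exponents are nonpositive, then by Proposition~\ref{pro:pinsker} every accumulation point is fair. With Lemma~\ref{lem:fair} and time reversal, we get
\begin{equation}\label{eq:rigid}
	\mu_k\to\mu_-\ \text{ if all }\chi(\mu_k)\le0,\qquad\mu_k\to\mu_+\ \text{ if all }\chi(\mu_k)\ge0.
\end{equation}
This proves the last assertion of the theorem. Applied to constant sequences, it shows that an ergodic measure of entropy $\log N$ equals $\mu_-$ if its exponent is nonpositive, and equals $\mu_+$ if its exponent is nonnegative.

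We claim that $\mu_-\ne\mu_+$. Under $\mu_-$, the law of $x$ given $\xi_{-1}=i$ is $(f_i)_\ast\nu$. Under $\mu_+$, the point $x$ is independent of $\xi_{-1}$. If the measures were equal, every $f_i$ would preserve $\nu$. Then $\nu(J)=\nu(f_c^k(J))\to0$, since $\nu$ has no atoms. This contradicts full support.

Almost all ergodic components of $\mu_-$ have entropy $\log N$, and by the claim one of these differs from $\mu_+$. That component must have negative exponent, and therefore equals $\mu_-$. So $\mu_-$ is ergodic and $\alpha_-<0$. By time reversal, $\mu_+$ is ergodic and $\alpha_+>0$. By~\eqref{eq:chain}, $\htop(\cL(\alpha_\pm))=\log N$.

Finally, suppose that $\htop(\cL(\alpha))=\log N$ and $\alpha\le0$. Theorem~\ref{thm:1}~a) and~c) give ergodic measures $\mu_k$ with negative exponents, $\chi(\mu_k)\to\alpha$, and $h(\mu_k)\to\log N$. By~\eqref{eq:rigid}, $\alpha=\alpha_-$. In the same way, $\alpha\ge0$ implies $\alpha=\alpha_+$.\qed

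\appendix
\section{Extremal exponents: Proof of Theorem~\ref{thm:3}}\label{app}

\subsection{H\"older derivatives}

By time reversal, it is enough to rule out $\amin=\alpha_-$. Suppose that both equal $\alpha$. By Birkhoff's theorem, Lemma~\ref{lem:fair}, and Fubini's theorem, there are $x_0\in\bS^1$, $C>0$, and a set $\Xi$ of futures of positive Bernoulli measure such that $\varphi_{\xi|n}(x_0)\le C+n\alpha/2$ for all $\xi\in\Xi$ and $n\ge0$. The induction in Lemma~\ref{lem:dist}, with variation $|\alpha|/4$ per step, gives an open interval $I\ni x_0$ with $|f_{\xi|n}(I)|\le e^{n\alpha/4}/K$ for all these $\xi$ and $n$. By H\"older continuity, the variation of $\varphi_{\xi|n}$ on $I$ is uniformly bounded.

By Lemma~\ref{lem:connect}~c), there are words $u,v$ of bounded length with $f_u(J)\subset I$ and $f_v(f_{\xi|n}(I))\subset J$. The word $u(\xi|n)v$ has a fixed point in $J$, and the corresponding periodic orbit has exponent at least $\amin=\alpha$. Hence there is $C'$ with
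\[
	\varphi_{\xi|n}(y)\ge n\alpha-C'\quad\text{for all }\xi\in\Xi,\ y\in I,\ n\ge0.
\]
Follow a long word from Lemma~\ref{lem:steer} by a word of bounded length leading into $I$. Since $\alpha<0$, we obtain a word $w$ and an open interval $U$ with $f_w(U)\subset I$ and $\varphi_w>|w|\alpha+C'+1$ on $U$. The points with $x\in U$ and future in $w\Xi$ form a set of positive $\mu_-$-measure, on which $\varphi_{\xi|n}(x)-n\alpha>1$ for all $n\ge|w|$. This contradicts Atkinson's theorem~\cite{Atk76}: for an ergodic measure, the Birkhoff sums of an integrable function of mean zero almost surely return to every neighborhood of $0$ infinitely often. This proves~a).

\subsection{A $C^1$ example}

For $C^1$ expanding Markov maps, Shinoda and Takahasi~\cite{ST20} used the Bishop--Phelps theorem to obtain fully supported measures of positive entropy that minimize the exponent. We argue in that spirit. The additional difficulty is that the point $x$ does not determine the past. We handle it by a transversality argument of the kind introduced in~\cite{PS95}.

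\smallskip\noindent\emph{A family of maps.}
The $N$-tuples $f=(f_i)$ of orientation-preserving $C^1$ diffeomorphisms form a complete metric space with
\[
	d(f,g)\eqdef\max_i\max\big\{\|f_i-g_i\|_\infty,\|\log f_i'-\log g_i'\|_\infty\big\}.
\]
Let $\hat f_0$ be an orientation-preserving Morse--Smale map with one attracting and one repelling fixed point, and let $\hat f_1$ be an irrational rotation. By~\cite[Proposition 8.8]{DGR17} (see also~\cite[Remark 1.1]{DGR19}), there is $r\in(0,1)$ such that every pair $(f_0,f_1)$ within distance $r$ of this one satisfies the hypotheses of Theorem~\ref{thm:1}. For small $r$ it is also proximal. Indeed, one of ${\rm id},f_1,f_1^2$ moves two given points off the repeller of $f_0$, after which we iterate $f_0$, and the same works for the inverses. Adding further maps preserves the axioms, proximality, and the density of all orbits in the circle, and hence transitivity.

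Let $N$ be large and $L\eqdef100\log N$. For $2\le i<N$ choose $\hat f_i$ with $e^{-L}\le\hat f_i'\le4N$ and with $\hat f_i'=e^{-L}$ outside $(i/N,(i+1)/N)$. The same two bounds hold for $\hat f_0'$ and $\hat f_1'$. At each point at most three of the derivatives differ from $e^{-L}$, so $\frac1N\sum_i\log\hat f_i'\le-L+r/10$ for large $N$.

Let $\cB$ be the closed ball of radius $r$ around $\hat f$. We indicate the dependence on $f\in\cB$ in the notation and put $\Phi(f)\eqdef\alpha_-(f)-\amin(f)\ge0$. We look for a zero of $\Phi$. By Lemma~\ref{lem:fair},
\begin{equation}\label{eq:aminus}
	\alpha_-(f)=\int\frac1N\sum_i\log f_i'\,d\nu_f.
\end{equation}
Hence $\Phi(\hat f)\le r/10$, and every $f\in\cB$ satisfies
\[
	e^{-L-1}\le f_i'\le N^2\quad\text{and}\quad\alpha_-(f)\le-L+2.
\]

If tuples in $\cB$ converge uniformly to $f\in\cB$, then their invariant measures accumulate on invariant measures of $f$. Fairness passes to the limit, so $\mu_-(f)$ and $\nu_f$ depend continuously on $f$, even in the $C^0$ topology. With respect to $d$, it follows that $\alpha_-$ is continuous and $\amin$ is lower semicontinuous. By Proposition~\ref{pro:alphabet}, $\amin$ is a limit of exponents of attracting fixed points of words. These persist under perturbation, so $\amin$ is upper semicontinuous as well. Thus $\Phi$ is continuous on $\cB$.

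\smallskip\noindent\emph{Contracting pasts.}
Given $f\in\cB$ and $(\xi,x)$, write $u_k\eqdef\xi_{-k}\ldots\xi_{-1}$ and $x_k\eqdef f_{u_k}^{-1}(x)$ for $k\ge0$. Let
\[
	\Lambda_f\eqdef\{(\xi,x)\colon f_{u_k}'(x_k)\le e^{-kL/2}\text{ for all }k\ge0\}.
\]
The maximal ergodic inequality for $F^{-1}$ and the nonnegative function $\varphi+L+1$ gives
\begin{equation}\label{eq:pliss}
	\mu(\Lambda_f)\ge1-6/L\ge0.99\quad\text{for every invariant $\mu$ with }\chi(\mu)\le-L+2.
\end{equation}
By comparison with $\hat f$, for all large $n$ we have
\begin{equation}\label{eq:three}
	|\log f_i'(y)-\log g_i'(z)|\le3\quad\text{if }f,g\in\cB\text{ and }|y-z|\le N^{-n}.
\end{equation}
Let $(\xi,x)\in\Lambda_f$, and let $p\in\bS^1$ be a multiple of $N^{-4n}$ nearest to $x_n$. The images of the arc between $p$ and $x_n$ along $u_n$ have length at most $N^{-2n}$. By~\eqref{eq:three},
\begin{equation}\label{eq:net}
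	|f_{u_n}(p)-x|\le e^{3n-nL/2}\le N^{-40n}.
\end{equation}
Note that there are only $N^{5n}$ possible pairs $(u_n,p)$.

\begin{lemma}\label{lem:generic}
For a dense set of $f$ with $d(f,\hat f)<r$, and for $\mu_-(f)$-almost every $(\xi,x)\in\Lambda_f$, every $\eta$ with $(\eta,x)\in\Lambda_f$ has the same past as $\xi$.
\end{lemma}

\begin{proof}
For a nonempty word $w$, the function $f\mapsto\nu_f(\Fix f_w)$ is upper semicontinuous. It vanishes if $f$ is real analytic and $f_w\ne{\rm id}$. Such tuples are dense, because adding a small positive constant to all $f_i$ changes $f_w$. So for Baire generic $f$ all these functions vanish. As each $x_k$ has law $\nu_f$, the points $x_k$ are then almost surely distinct.

For a tuple $v=(v_i)$ of smooth real functions on $\bS^1$ and $(\xi,x)\in\Lambda_f$, put
\[
	T_v(f,\xi,x)\eqdef\sum_{k\ge0}f_{u_k}'(x_k)\,v_{\xi_{-k-1}}(x_{k+1}).
\]
This is continuous in $(f,\xi,x)$. It is the integral of $v$ against a finite measure whose atoms are the pairs $(\xi_{-k},x_k)$, $k\ge1$. Suppose that the $x_k$ are distinct and that $(\eta,x)\in\Lambda_f$, with backward orbit $(y_k)$, gives the same measure. If $y_{k-1}=x_{k-1}$, write $(\eta_{-k},y_k)=(\xi_{-j},x_j)$. Applying $f_{\eta_{-k}}$ gives $x_{k-1}=x_{j-1}$, so $j=k$. By induction the two pasts coincide.

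Let $Z_v$ be the set of $f\in\cB$ for which there are $(\xi,x),(\eta,x)\in\Lambda_f$ with $T_v(f,\xi,x)-T_v(f,\eta,x)\ge2$. It is closed, by compactness. If the $x_k$ are distinct and the two pasts differ, this inequality holds for some $v$ in a fixed countable $C^0$-dense set. By Baire's theorem, it remains to prove that each $Z_v$ has empty interior. Let $f^s\eqdef f+sv$ belong to $\cB$ for $0\le s\le s_0$, where $0<s_0\le1$. We show that $Z\eqdef\{s\in[0,s_0]\colon f^s\in Z_v\}$ has zero Lebesgue measure.

Cut $[0,s_0]$ into $N^{4n}$ equal intervals. For $s\in Z$, take $\xi,\eta,x$ as above, and let $(u,p)$ and $(u',p')$ be the pairs in~\eqref{eq:net} for $(\xi,x)$ and $(\eta,x)$. The circle-valued function
\[
	\Delta(s')\eqdef f_u^{s'}(p)-f_{u'}^{s'}(p')
\]
satisfies $|\Delta(s)|\le2N^{-40n}$. If $s'$ is in the same interval as $s$, then the orbit of $p$ under $f^{s'}$ along $u$ stays within $O(N^{-2n})$ of $x_n,\ldots,x_0$, since all maps are $N^2$-Lipschitz. By the chain rule, $\partial_{s'}f_u^{s'}(p)$ is the sum of the first $n$ terms of $T_v$, evaluated along this nearby orbit. By~\eqref{eq:three}, the $k$th term is $O(e^{3k-kL/2})$. For fixed $k$, it differs from the $k$th term of $T_v(f^s,\xi,x)$ by $o(1)$ as $n\to\infty$, uniformly in all choices. The same applies to $\eta$. Hence, for large $n$, the derivative $\Delta'$ is at least $1$ and uniformly bounded on the interval containing $s$.

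Consequently, the parameters $s\in Z$ that lie in the same interval and have the same $(u,p,u',p')$ form a set of diameter at most $4N^{-40n}$. Therefore $\Leb(Z)\le4N^{4n+10n-40n}$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $f$ be as in Lemma~\ref{lem:generic}, with $d(f,\hat f)<3r/4$ and $0<\Phi(f)<r$. Put $t\eqdef\Phi(f)/10$. Then there is $g\in\cB$ with $d(f,g)\le2t$ and $\Phi(g)\le\Phi(f)-t/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pliss}, there is a compact subset of $\Lambda_f$ of $\mu_-(f)$-measure at least $0.98$ whose points satisfy the conclusion of Lemma~\ref{lem:generic} and have backward exponent $\alpha_-(f)$. Let $E$ be its projection to $\bS^1$. Then $\nu_f(E)\ge0.98$, and every point of $\Lambda_f$ with $x\in E$ has backward exponent $\alpha_-(f)=\amin(f)+10t$.

Let $\cN$ be the compact set of invariant measures with $\chi(\mu)\le\amin(f)+t$. The backward exponent is almost surely at least $\amin(f)$ and has mean $\chi(\mu)$. By Markov's inequality and~\eqref{eq:pliss}, every $\mu\in\cN$ gives mass at most $0.1+0.01$ to $\{x\in E\}$. Approximating $\mathbf 1_E$ monotonically from above and using the compactness of $\cN$, we find a continuous $\kappa\colon\bS^1\to[0,1]$ with $\kappa=1$ on $E$ and $\int\kappa\,d\mu<0.2$ for all $\mu\in\cN$. It follows that
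\begin{equation}\label{eq:kappa}
	\int(\varphi-t\kappa)\,d\mu\ge\amin(f)-0.2t\quad\text{for every invariant measure $\mu$ of $f$.}
\end{equation}

We now lower the derivatives on a small set that carries most of the \emph{new} stationary measure. Let $n$ be large and $\epsilon\eqdef N^{-40n}$. For a probability measure $m$ on $\bS^1$, put
\[
	\theta_m(x)\eqdef\min\Big\{\kappa(x),\ 2N^{6n}\int\max\Big\{0,1-\frac{|x-y|}{4\epsilon}\Big\}\,dm(y)\Big\}.
\]
Define $g^m$ by $g_i^m(0)=f_i(0)$ and $(g_i^m)'=c_ie^{-t\theta_m}f_i'$, where $c_i\ge1$ makes the integral of the derivative equal to $1$. Since $\int\theta_m\,dx\le8N^{-34n}$, we have $c_i\to1$ and $g^m\to f$ in $C^0$ as $n\to\infty$, uniformly in $m$. For large $n$ it follows that $d(f,g^m)\le2t$ and $g^m\in\cB$. The map $m\mapsto\nu_{g^m}$ is weak$\ast$ continuous, so by the Schauder--Tychonoff theorem it has a fixed point $m$. Let $g\eqdef g^m$.

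By~\eqref{eq:pliss} and~\eqref{eq:net}, the measure $m=\nu_g$ gives mass at least $0.99$ to a union of $N^{5n}$ intervals of length $2\epsilon$. Those of mass less than $N^{-6n}$ have total mass at most $N^{-n}$, and on each of the others $\theta_m=\kappa$. Since $m\to\nu_f$ as $n\to\infty$, we get $\int\theta_m\,dm\ge0.97-o(1)$. By~\eqref{eq:aminus},
\[
	\alpha_-(g)\le\alpha_-(f)-0.97t+o(1).
\]
On the other hand, $\log g_i'\ge\log f_i'-t\kappa$, and the invariant measures of $g$ accumulate on those of $f$. Hence~\eqref{eq:kappa} gives $\amin(g)\ge\amin(f)-0.2t-o(1)$. The lemma follows by taking $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}~b)]
The function $\Phi$ is continuous and nonnegative on the complete space $\cB$, and $\Phi(\hat f)\le r/10$. By Ekeland's variational principle~\cite{Eke74}, there is $f^\ast\in\cB$ with $\Phi(f^\ast)\le r/10$, $d(f^\ast,\hat f)\le r/2$, and
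\[
	\Phi(f^\ast)\le\Phi(g)+\tfrac15d(g,f^\ast)\quad\text{for all }g\in\cB.
\]
Suppose that $\Phi(f^\ast)>0$. Then Lemma~\ref{lem:descent} applies to tuples $f$ arbitrarily close to $f^\ast$, and it gives
\[
	\Phi(f^\ast)\le\Phi(f)-\tfrac12t+\tfrac25t+\tfrac15d(f,f^\ast)=0.99\,\Phi(f)+\tfrac15d(f,f^\ast).
\]
Letting $f\to f^\ast$, we obtain a contradiction. Hence $\alpha_-(f^\ast)=\amin(f^\ast)$.
\end{proof}

\end{document}
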